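\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HS}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\SDR}{\mathrm{SDR}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}
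\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Function algebras and formal periods]{The de Rham cohomology of function algebras\\ and formal periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C(X)$ be the algebra of continuous functions on a compact Hausdorff space $X$.
We prove that a closed algebraic de Rham form over $C(X)$ is locally exact on $X$ if and only if it is exact over the residue field of every prime ideal.
We show that the group of locally exact classes and the largest homotopy invariant quotient of $\HS^n(\Omega^\bullet_{C(X)|k})$ are both given by the \v{C}ech cohomology of $X$ with coefficients in spaces of formal periods.
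As $n$ grows, the leading coefficient spaces converge to Kontsevich's space of effective formal periods, and Baskov's splitting is obtained by evaluating these periods as numbers.
The same quotient splits off for the algebra of smooth functions on a compact manifold.
We also prove that the kernel of $K_n(C(X))\to\prod_\pp K_n(\kappa(\pp))$ is homotopy invariant for every integer $n$.
For $n<0$ this is Rosenberg's conjecture, proved by Corti\~nas and Thom.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\F$ is $\R$ or $\CC$, $k$ is a subfield of $\F$, and algebras are commutative $k$-algebras.
We write $C(X)$ for the algebra of continuous $\F$-valued functions on a compact Hausdorff space $X$.
For an algebra $A$ we put $\DR^n(A):=\HS^n(\Omega^\bullet_{A|k})$, where $\Omega^\bullet_{A|k}$ is the complex of K\"ahler forms; no topology on $A$ is used.
The residue fields of $A$ are the fields $\kappa(\pp)=\Frac(A/\pp)$ for all prime ideals $\pp$.

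For $k=\F=\R$ Baskov \cite{Bas} constructed natural maps
$$\HS^n(X,\R)\xrightarrow{\ \Lambda\ }\DR^n(A)\xrightarrow{\ \Psi\ }\HS^n(X,\R)$$
with $\Psi\circ\Lambda=\Id$, for every soft function algebra $A\subset C(X)$.
This splitting is multiplicative \cite{Bas2}.
He also showed that $\Ker\Psi\neq0$ for $A=C(X)$, $X$ infinite and $n\geq1$, by finding forms that are not exact over some residue field.
Two questions remain.
Which classes are invisible in all residue fields?
And how much of $\DR^n(C(X))$ is topological?
We show that both answers are given by the cohomology of $X$, with the ground field replaced by spaces of formal periods.

Let $P^n_m$ be the $k$-vector space generated by the symbols
$$[V,\omega,\gamma],\qquad \omega\in\HS^n_\dR(V),\quad\gamma\in\HS_m(V(\F),\Q),$$
where $V$ is an affine $k$-variety, possibly singular.
The relations are bilinearity and change of variables.
Call two classes in $\DR^n(C(X))$ \emph{concordant} if they are the restrictions of one class in $\DR^n(C(X\times[0,1]))$ to the two ends.
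Our main result (see Theorem~\ref{thm:main}) is a natural exact sequence
\begin{equation}\label{eq:intro1}
0\to\bigoplus_{m\geq n}\HS^m(X,P^{n-1}_{m-1})\to\DR^n(C(X))\to\prod_\pp\DR^n(\kappa(\pp))
\end{equation}
for $n\geq1$, together with a natural isomorphism
\begin{equation}\label{eq:intro2}
\DR^n(C(X))/\text{concordance}\ \cong\ \bigoplus_{m\geq n}\HS^m(X,P^n_m).
\end{equation}
The kernel in \eqref{eq:intro1} is precisely the group of locally exact classes (see Theorem~\ref{thm:localglobal}).

Composing the inclusion in \eqref{eq:intro1} with \eqref{eq:intro2} gives maps $P^0_0\to P^1_1\to P^2_2\to\cdots$.
For $\F=\CC$ we prove (see Theorem~\ref{thm:periods}) that their colimit is the space $\PC$ of effective formal periods of Kontsevich and Nori \cite{Kon,HM}.
So there is a natural map
$$\per:\DR^n(C(X))\to\HS^n(X,\PC).$$
Baskov's map $\Psi$ is the composition of $\per$ with the evaluation of formal periods as numbers (see Proposition~\ref{prp:psi}).

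For a soft function algebra $A$ closed under smooth functional calculus, such as $C^\infty(M)$, the group $\DR^n(A)$ still maps onto the right-hand side of \eqref{eq:intro2} (see Theorem~\ref{thm:soft}).
This determines the image of $\DR^n(C^\infty(M))$ in $\HS^n(M,\R)$ for every $k\subset\R$ (Corollary~\ref{cor:image}).

In Section~\ref{sec:detect} we classify the natural maps from $\DR^n(C(X))$ to ordinary cohomology.
For $k=\R$ and $n\geq1$ the space $P^n_n$ has uncountable dimension, so $\Psi$ sees only a small part of \eqref{eq:intro2}.
For $k=\Q$ the injectivity of the evaluation $\PC\to\CC$ is the period conjecture of Kontsevich and Zagier \cite{KZ} in its effective form.
A theorem of Huber and W\"ustholz gives an unconditional result for $k=\overline\Q$: on a compact surface, a closed $2$-form is exact if and only if it is exact over every residue field and its periods vanish (Theorem~\ref{thm:surface}).

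The first part of the argument applies to any excisive theory that satisfies Gersten injectivity on smooth varieties.
In particular (see Corollary~\ref{cor:K}), the group
$$SK_n(C(X)):=\Ker\Bigl(K_n(C(X))\to\prod_\pp K_n(\kappa(\pp))\Bigr)$$
is a homotopy invariant of $X$ for every $n\in\Z$.
For $n=0,1$ this is classical.
For $n<0$ it is Rosenberg's conjecture, proved by Corti\~nas and Thom \cite[Theorem~1.2]{CT} after work of Friedlander and Walker \cite{FW}; see Aoki \cite{Aok} for another proof, which includes $\F=\R$.
For $n\geq2$ it appears to be new.

The closest earlier results are those of \cite{CT}.
There homotopy invariance is proved for split exact functors that commute with filtered colimits and vanish on smooth algebras.
The groups considered here do not vanish on smooth algebras.
From \cite{CT} we take the scheme of combining approximation by finitely generated algebras, resolution of singularities and semialgebraic topology.
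Aoki \cite{Aok2} computed the motivic cohomology of $C(X)$ of weight $j$ in degrees at least $2j$.
Evaluating a functor on the algebras $C(\Delta^m)$ is the basic construction of \cite{FW}, and classifying concordance classes in this way is a standard device, see \cite{MW}.
The idea that formal periods form the Betti realization of the de Rham complex is due to Ayoub \cite{Ayo}, who works with algebraic functions on polydisks; see also \cite{CG}.
Theorem~\ref{thm:periods} is a counterpart of his construction for continuous functions.

We do not decide whether $P^n_m$ vanishes for $m>n$.
This is an analogue of Ayoub's conjecture that the motivic Hopf algebra has no higher homology.
We also do not decide whether $P^n_n\to\PC$ is injective for all $n$.

\section{Preliminaries}

\subsection{Functors on algebras}\label{ssec:functors}

The letters $X,Y$ denote compact Hausdorff spaces, and a pair of spaces consists of such a space and a closed subspace.
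Polyhedra are finite.
A variety is a reduced quasi-projective $k$-scheme.
An \emph{affine pair} $(V,D)$ consists of an affine variety and a closed subvariety.

For a functor $G$ on algebras and an affine variety $V$ we write $G(X):=G(C(X))$ and $G(V):=G(\OC(V))$.
A continuous map $f:X\to V(\F)$ is the same thing as a homomorphism $\OC(V)\to C(X)$, so it induces a map $f^*:G(V)\to G(X)$.
Suppose $G(X)$ is the colimit of $G(B)$ over the finitely generated subalgebras $B\subset C(X)$.
Then every element of $G(X)$ has the form $f^*g$.
The image of $f$ lies in a compact semialgebraic set, so every element of $G(X)$ is pulled back from a polyhedron.
We use \cite{vdD} for triangulation, cell decomposition and choice for semialgebraic sets.

\subsection{Excisive theories}\label{ssec:theories}

A map of pairs $(Y,D)\to(X,Z)$ is a \emph{relative homeomorphism} if it maps $Y\setminus D$ bijectively onto $X\setminus Z$.
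For a functor $E$ from algebras to spectra let $E(X,Z)$ be the fiber of $E(X)\to E(Z)$, and put $E_n:=\pi_nE$.
Complexes of vector spaces are regarded as spectra.

\begin{definition}
We call $E$ an \emph{excisive theory} if $E(0)\simeq0$, the functors $E_n$ commute with filtered colimits, and $E(X,Z)\to E(Y,D)$ is an equivalence for every relative homeomorphism.
\end{definition}

An excisive theory has Mayer--Vietoris sequences for unions of two closed sets.
A direct summand of an excisive theory is an excisive theory.

\begin{lemma}\label{lem:examples}
Nonconnective algebraic $K$-theory and Hochschild homology over $k$ are excisive theories.
\end{lemma}

\begin{proof}
Only the last condition needs comment.
A relative homeomorphism identifies the ideal $I$ of functions vanishing on $Z$ with the ideal of functions vanishing on $D$.
If $\mathrm{Tor}^{k\oplus I}_*(k,I)=0$, then $I$ satisfies excision in Hochschild homology over $k$ \cite{Wod}.
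The same condition with $\Q$ in place of $k$ gives excision in $K$-theory \cite{SW}.
Take $a_1,\dots,a_l\in I$ and put $u=(\sum|a_i|)^{1/2}\in I$.
The functions $b_i=a_i/u$, extended by zero, lie in $I$, and $a_i=b_iu$.
Hence $I=I^2$.
Every linear relation among the $a_i$ over $k\oplus I$ also holds among the $b_i$, so $I$ is flat by the equational criterion.
Thus the Tor groups vanish.
\end{proof}

\subsection{The de Rham cohomology of varieties}\label{ssec:derham}

We write $\Omega^n(A):=\Omega^n_{A|k}$.
Let $R\Gamma_\dR(V)$ be the complex computing the de Rham cohomology $\HS^*_\dR(V)$ of an affine $k$-scheme $V$ of finite type, defined by means of the h-topology \cite[Chapter~3]{HM}.
It is quasi-isomorphic to the total complex of $\Omega^\bullet(V_\bullet)$ for any h-hypercover $V_\bullet\to V$ by smooth affine varieties.
There is a natural map
$$\rho:\Omega^\bullet(V)\to R\Gamma_\dR(V),$$
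which is a quasi-isomorphism for smooth $V$.
The period pairing $\langle\omega,\gamma\rangle$ gives an isomorphism $\HS^n_\dR(V,D)\otimes_k\CC\cong\HS^n(V(\CC),D(\CC);\CC)$ for every affine pair \cite[Chapter~5]{HM}.

The map $\rho$ splits naturally (see also \cite{Bha}).
Indeed, a finite generating set of $\OC(V)$ embeds $V$ in an affine space, and Hartshorne's complex \cite{Har} is the de Rham complex of this space completed along $V$.
Its colimit $\widehat\Omega^\bullet(V)$ over all finite generating sets is functorial in $V$.
The composition
\begin{equation}\label{eq:section}
\widehat\Omega^\bullet(V)\to\Omega^\bullet(V)\xrightarrow{\rho}R\Gamma_\dR(V)
\end{equation}
is the comparison quasi-isomorphism between the two definitions of de Rham cohomology \cite[\S3.3]{HM}.
Since $\Omega^\bullet(V)\to\Omega^\bullet(D)$ is surjective, it follows that every class in $\HS^n_\dR(V,D)$ is represented by a closed form in $\Omega^n(V)$ whose image in $\Omega^n(D)$ is zero.

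Singular chains and homology have rational coefficients.
A singular simplex in $V(\CC)\subset\CC^N$ is called smooth if it is smooth as a map to $\CC^N$.

\begin{lemma}\label{lem:smoothcycles}
Every class $\gamma\in\HS_m(V(\CC))$ is represented by a smooth cycle $z$ such that $\langle\rho(\omega),\gamma\rangle=\int_z\omega$ for all closed $\omega\in\Omega^m(V)$.
\end{lemma}

\begin{proof}
Take $V_\bullet\to V$ as above.
By cohomological descent, $\gamma$ is represented by a cycle $(z_p)$ in the total complex of smooth chains of $V_\bullet(\CC)$, where $z_p$ is an $(m-p)$-chain in $V_p(\CC)$.
Let $z$ be its image under the augmentation, that is, the image of $z_0$.
The period pairing is given by integration on each $V_p(\CC)$, and $\rho(\omega)$ is represented by the pullback of $\omega$ to $V_0$.
\end{proof}

\subsection{Cohomology of compact spaces}\label{ssec:cech}

For a $\Q$-vector space $R$ the \v{C}ech group $\HS^m(X,R)$ is the filtered colimit of $\HS^m(T,R)$ over the homotopy classes of maps from $X$ to polyhedra $T$.
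Thus every class is pulled back from a polyhedron.
If $f:X\to T$ kills finitely many classes, then $f$ is homotopic to a composition $X\to T'\to T$, with $T'$ a polyhedron, in which the second map kills them.
Also, $\HS^m(X,R)=\HS^m(X,\Q)\otimes_\Q R$.

\begin{lemma}\label{lem:operations}
Let $R,R'$ be $\Q$-vector spaces and let $\varphi:\HS^j(T,R)\to\HS^m(T,R')$ be additive and natural in the polyhedron $T$.
Then $\varphi=0$ if $j\neq m$, and $\varphi$ is induced by a homomorphism $R\to R'$ if $j=m$.
\end{lemma}

\begin{proof}
It is enough to consider classes $u\otimes r$ with $u\in\HS^j(T,\Z)$ and $r\in R$.
For $j=0$ they are pulled back from finite sets, and the claim is clear.
For $j>0$ we may take for $u$ the fundamental class of a high finite skeleton $T$ of $K(\Z,j)$.
A self-map of $T$ that doubles $u$ doubles $\varphi(u\otimes r)$ by additivity.
On the other hand, it acts on $\HS^m(T,R')$ by $2^{m/j}$ if this group is not zero.
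So $\varphi(u\otimes r)=0$ unless $m=j$, and then $\varphi(u\otimes r)\in u\otimes R'$.
\end{proof}

\section{Locally zero classes}

In this section $E$ is an excisive theory and $n\in\Z$.

\begin{definition}
A class $\alpha\in E_n(X)$ is \emph{locally zero} if every point of $X$ has a compact neighborhood on which $\alpha$ restricts to zero.
These classes form a subfunctor $SE_n(X)\subset E_n(X)$.
\end{definition}

\subsection{Neighborhoods of subpolyhedra}

The groups $E_n(X)$ are not modules over $C(X)$ in general.
In the next lemma a deformation retraction takes the place of multiplication by a partition of unity.

\begin{lemma}\label{lem:partition}
Let $r:Y\to D$ be a retraction onto a closed subspace.
Let $h_t:Y\to Y$ be a homotopy with $h_0=r$, $h_1=\Id$, $h_t|_D=\Id$ and $r\circ h_t=r$.
Let $S_1,\dots,S_l\subset D$ be closed sets whose interiors cover $D$.
If $\alpha\in E_n(Y)$ vanishes on $D$ and on each $r^{-1}(S_i)$, then $\alpha=0$.
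\end{lemma}

\begin{proof}
First we reduce to $l=2$ by induction.
Choose a closed set $S\subset\bigcup_{i<l}\Int S_i$ whose interior contains $D\setminus\Int S_l$.
The induction hypothesis for $r^{-1}(S)\to S$ shows that $\alpha$ vanishes on $r^{-1}(S)$, so we can use the cover $S,S_l$.

For a closed set $S\subset D$ put $R_j(S):=E_j(r^{-1}(S),S)$.
These groups have Mayer--Vietoris sequences.
Since $S$ is a retract of $r^{-1}(S)$, the group $R_j(S)$ is the kernel of $E_j(r^{-1}(S))\to E_j(S)$.
Thus $\alpha$ lies in the kernel of $R_n(D)\to R_n(S_1)\oplus R_n(S_2)$.
It suffices to prove that
$$R_{n+1}(S_1)\oplus R_{n+1}(S_2)\to R_{n+1}(S_{12})$$
is surjective, where $S_{12}=S_1\cap S_2$.

The closed sets $F_1=D\setminus\Int S_2$ and $F_2=D\setminus\Int S_1$ are disjoint, and $S_i=F_i\cup S_{12}$.
Choose a continuous $\varphi:D\to[0,1]$ equal to $0$ on $F_1$ and to $1$ on $F_2$.
The map $g(y):=h_{\varphi(r(y))}(y)$ preserves every pair $(r^{-1}(S),S)$.
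It acts on $R_j(S)$ by zero if $S\subset F_1$, and by the identity if $S\subset F_2$.

Take $\beta\in R_{n+1}(S_{12})$.
The class $g^*\beta$ vanishes over $F_1\cap S_{12}$, so by Mayer--Vietoris it extends over $S_1$.
The class $\beta-g^*\beta$ vanishes over $F_2\cap S_{12}$, so it extends over $S_2$.
\end{proof}

\begin{lemma}\label{lem:neighborhood}
Let $D$ be a subpolyhedron of a polyhedron $Y$.
Suppose that the image $\alpha\in E_n(Y)$ of $\beta\in E_n(Y,D)$ is locally zero.
Then $\beta$ vanishes in $E_n(N,D)$ for some closed neighborhood $N$ of $D$.
\end{lemma}

\begin{proof}
Triangulate $Y$ so that $D$ is a full subcomplex.
Let $u:Y\to[0,1]$ be the sum of the barycentric coordinates at the vertices outside $D$.
Then $u^{-1}(0)=D$.
For $0<\varepsilon<1$ put $N_\varepsilon=\{u\leq\varepsilon\}$.
Define $r:\{u<1\}\to D$ by deleting these coordinates and normalizing the others.
On each $N_\varepsilon$ the homotopy $h_t(y)=(1-t)r(y)+ty$ satisfies the conditions of Lemma~\ref{lem:partition}.

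Take $x\in D$, and let $S$ run over its closed neighborhoods in $D$.
The compact sets $N_\varepsilon\cap r^{-1}(S)$ form a directed family with intersection $\{x\}$.
So one of them lies in a neighborhood of $x$ on which $\alpha$ vanishes.
Since $D$ is compact, there are one $\varepsilon$ and finitely many $S_i$, with interiors covering $D$, such that $\alpha$ vanishes on each $N_\varepsilon\cap r^{-1}(S_i)$.
By Lemma~\ref{lem:partition}, $\alpha$ vanishes on $N_\varepsilon$.
Finally, $E_n(N_\varepsilon,D)\to E_n(N_\varepsilon)$ is injective because $D$ is a retract of $N_\varepsilon$.
\end{proof}

\subsection{Descent along surjections}

The following lemma should be compared with \cite[Theorem~1.7]{CT}, which gives vanishing on the simplices of a triangulation.
We need vanishing on neighborhoods.

\begin{lemma}\label{lem:semialgebraic}
Let $p:Y\to X$ be a continuous semialgebraic surjection of compact semialgebraic sets, and let $\alpha\in E_n(X)$.
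If $p^*\alpha$ is locally zero, then so is $\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\dim X$, starting with $X=\emptyset$.
Choose a semialgebraic section $\sigma$ of $p$, not necessarily continuous.
There is a closed semialgebraic set $Z\subset X$ with $\dim Z<\dim X$ such that $\sigma$ is continuous on $X\setminus Z$.
Pulling back by $\sigma$, we see that $\alpha$ vanishes near each point of $X\setminus Z$.

Let $Y'$ be the closure of $\sigma(X\setminus Z)$ and put $D=Y'\cap p^{-1}(Z)$.
The set $\sigma(X\setminus Z)$ is closed in $p^{-1}(X\setminus Z)$, so $(Y',D)\to(X,Z)$ is a relative homeomorphism.

Take $x\in Z$.
By the induction hypothesis for $p^{-1}(Z)\to Z$, the class $\alpha|_Z$ is locally zero.
Intersect $X$ and $Z$ with a small closed ball around $x$, and $Y'$ and $D$ with its preimage.
We may then assume that $\alpha|_Z=0$, so $\alpha$ lifts to $\beta\in E_n(X,Z)$.
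The pair $(Y',D)$ can be triangulated.
By Lemma~\ref{lem:neighborhood}, $p^*\beta$ vanishes in $E_n(N,D)$ for a closed neighborhood $N$ of $D$ in $Y'$.

The closed set $N'=p(N)\cup Z$ contains the open set $X\setminus p(Y'\setminus\Int N)$, which contains $Z$.
The map $(N,D)\to(N',Z)$ is a relative homeomorphism.
Hence $\beta$ vanishes in $E_n(N',Z)$, and $\alpha$ vanishes on the neighborhood $N'$ of $x$.
\end{proof}

\begin{proposition}\label{prp:descent}
Let $q:Y\to X$ be a continuous surjection and let $\alpha\in E_n(X)$.
If $q^*\alpha$ is locally zero, then $\alpha$ is the pullback of a locally zero class on a polyhedron.
In particular, $\alpha$ is locally zero.
\end{proposition}

\begin{proof}
Replacing $Y$ by the disjoint union of the sets of a finite closed cover, we may assume that $q^*\alpha=0$.
The class $\alpha$ comes from some $b\in E_n(B)$ with $B\subset C(X)$ finitely generated.
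The class $b$ vanishes over a finitely generated subalgebra $B'\subset C(Y)$ containing $q^*B$.
Choose a compact semialgebraic set $T'\subset(\Spec B')(\F)$ containing the image of $Y$.
Let $T$ be its image in $(\Spec B)(\F)$.
By Lemma~\ref{lem:semialgebraic} the class $b|_T$ is locally zero.
Since $q$ is surjective, $X$ maps into $T$, and $\alpha$ is the pullback of $b|_T$.
\end{proof}

\subsection{Homotopy invariance and residue fields}

\begin{lemma}\label{lem:spreading}
Suppose $\alpha\in E_n(A)$ vanishes over every residue field of $A$.
Then $\alpha$ comes from a class $b\in E_n(B)$, with $B\subset A$ finitely generated, that vanishes over every residue field of $B$.
\end{lemma}

\begin{proof}
Lift $\alpha$ to $b\in E_n(B_0)$ with $B_0\subset A$ finitely generated.
For a finitely generated $B$ between $B_0$ and $A$ let $\Sigma_B\subset\Spec B$ be the set of primes $\qq$ with $b\neq0$ in $E_n(\kappa(\qq))$.
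If $b$ vanishes over $\kappa(\qq)$, then it vanishes over $(B/\qq)[1/g]$ for some $g\notin\qq$.
So the complement of $\Sigma_B$ is a union of constructible sets, and $\Sigma_B$ is compact Hausdorff in the constructible topology.

The spaces $\Sigma_B$ form an inverse system.
If none of them is empty, their limit contains a point.
This point is a prime $\pp\subset A$ such that $b\neq0$ over each $\kappa(\pp\cap B)$.
The union of these fields is $\kappa(\pp)$, so $\alpha\neq0$ over $\kappa(\pp)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:general}
\mbox{}
\begin{enumerate}
\item The functor $X\mapsto SE_n(X)$ is homotopy invariant.
\item Suppose that $E_n(R)\to E_n(\Frac R)$ is injective for every local ring $R$ of a smooth variety.
Then $SE_n(X)$ is the kernel of $E_n(C(X))\to\prod_\pp E_n(\kappa(\pp))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $\alpha\in SE_n(X\times[0,1])$.
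By Proposition~\ref{prp:descent} we have $\alpha=f^*a$, where $f:X\times[0,1]\to T$, $T$ is a polyhedron and $a\in SE_n(T)$.
The class $\mathrm{pr}_1^*a-\mathrm{pr}_2^*a$ on $T\times T$ is locally zero and vanishes on the diagonal.
By Lemma~\ref{lem:neighborhood} it vanishes on a neighborhood of the diagonal.
If $t$ and $t'$ are close, then $(f_t,f_{t'})$ maps $X$ into this neighborhood, so $f_t^*a=f_{t'}^*a$.
Hence $f_0^*a=f_1^*a$.

(2) Let $(X_i)$ be a finite closed cover of $X$.
The kernels of the surjections $C(X)\to C(X_i)$ have zero intersection, so every prime ideal contains one of them.
Thus every residue field of $C(X)$ is a residue field of some $C(X_i)$.
It follows that a locally zero class vanishes over all residue fields.

Conversely, let $\alpha$ vanish over all residue fields.
Take $b\in E_n(B)$ as in Lemma~\ref{lem:spreading} and put $V=\Spec B$.
There is a proper morphism $W\to V$ with $W$ smooth that is surjective on $\F$-points.
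Indeed, take a resolution of $V$ that is an isomorphism over the smooth locus, repeat this for the singular locus, and so on, and form the disjoint union.
The class $b$ vanishes at the generic points of $W$.
By assumption it vanishes over every local ring of $W$, and hence on the sets of an affine open cover.

The space $Y=X\times_{V(\F)}W(\F)$ is compact and maps onto $X$, and the pullback of $\alpha$ to $Y$ is locally zero.
Now apply Proposition~\ref{prp:descent}.
\end{proof}

\begin{corollary}\label{cor:K}
For every $n\in\Z$ the group $SK_n(C(X))$ consists of the locally zero classes and is a homotopy invariant functor of $X$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:examples} and Theorem~\ref{thm:general}.
The injectivity assumption is Quillen's theorem \cite[\S7, Theorem~5.11]{Qui} for $n\geq0$.
For $n<0$ the groups $K_n$ of regular noetherian rings vanish.
\end{proof}

\section{The complex $\Omega^\bullet_{C(X)|k}$}

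For a pair $(X,Z)$ let $\Omega^p(X,Z)$ be the kernel of the surjection $\Omega^p(X)\to\Omega^p(Z)$.

\begin{lemma}\label{lem:forms}
A relative homeomorphism induces isomorphisms $\Omega^p(X,Z)\cong\Omega^p(Y,D)$.
In particular, $\Omega^\bullet$ is an excisive theory, and forms glue uniquely along finite closed covers.
\end{lemma}

\begin{proof}
The Hochschild complex is a natural direct sum of complexes $\HH^{(p)}$ whose homology groups are modules over the algebra.
We have $\HH^{(p)}_j=0$ for $j<p$ and $\HH^{(p)}_p=\Omega^p$.
For $j>p$ the functor $\HH^{(p)}_j$ vanishes on smooth algebras \cite[\S\S3.4, 4.5]{Lod}, hence on their local rings and on all fields over $k$.

By Lemma~\ref{lem:examples} each $\HH^{(p)}$ is an excisive theory.
By Theorem~\ref{thm:general} the functor $\HH^{(p)}_j(X)$ is homotopy invariant for $j>p$.
For any class $\alpha$ the class $t\alpha$ on $X\times[0,1]$ restricts to $0$ and to $\alpha$ at the ends.
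So $\HH^{(p)}_j(X)=0$ for $j>p$; for $\F=\CC$ this is \cite[Theorem~1.6]{CT}.
Therefore $\HH^{(p)}_p(X,Z)=\Omega^p(X,Z)$, and the claim follows.
\end{proof}

Denote by $\SDR^n(X)\subset\DR^n(X)$ the group of locally exact classes.

\begin{theorem}\label{thm:localglobal}
A closed form in $\Omega^n_{C(X)|k}$ is locally exact on $X$ if and only if it is exact over every residue field of $C(X)$.
The functor $\SDR^n$ is homotopy invariant.
\end{theorem}

\begin{proof}
For a local ring $R$ of a smooth variety the map $\DR^n(R)\to\DR^n(\Frac R)$ is injective by Bloch and Ogus \cite{BO}.
Apply Theorem~\ref{thm:general} to $\Omega^\bullet$.
\end{proof}

The next statement is an instance of the vanishing principle of \cite[Theorem~1.4]{CT}, which we need for all $k$ and $\F$.

\begin{lemma}\label{lem:comparison}
Let $(V,D)$ be an affine pair, and let $\omega\in\Omega^n(V)$ be a closed form that vanishes in $\Omega^n(D)$ and has zero class in $\HS^n_\dR(V,D)$.
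Then for every map $f:(X,Z)\to(V(\F),D(\F))$ we have $f^*\omega\in d\,\Omega^{n-1}(X,Z)$.
\end{lemma}

\begin{proof}
Let $E$ be the fiber of $\rho$, extended from finitely generated algebras to all algebras by filtered colimits.
By \eqref{eq:section} it is a natural direct summand of $\Omega^\bullet$ up to quasi-isomorphism, so it is an excisive theory.
It is acyclic on smooth algebras, hence on their local rings and on fields.
By Theorem~\ref{thm:general} all $E_j(X)$ are homotopy invariant.
They vanish on a point, hence on simplices, hence on polyhedra by Mayer--Vietoris, and hence on all $X$.
So $E(X,Z)$ is acyclic.
The relative class of $\omega$ comes from the fiber of $E(V)\to E(D)$.
Thus the class of $f^*\omega$ in $\HS^n(\Omega^\bullet(X,Z))$ comes from $E(X,Z)$ and is zero.
\end{proof}

\section{The map $c:\DR^n(X)\to\bigoplus_m\HS^m(X,P^n_m)$}

\subsection{Concordance classes}

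\begin{definition}
A functor $G$ from algebras to $k$-vector spaces is \emph{admissible} if
\begin{enumerate}
\item $G(X)$ is the colimit of $G(B)$ over the finitely generated $B\subset C(X)$;
\item $G(\emptyset)=0$ and $G(S\cup S')=G(S)\times_{G(S\cap S')}G(S')$ for closed $S,S'\subset X$.
\end{enumerate}
We denote by $G[X]$ the cokernel of $i_1^*-i_0^*:G(X\times[0,1])\to G(X)$, that is, the group of concordance classes.
The group $\DR^n[X]$ is defined in the same way.
\end{definition}

Let $\Omega^n_\cl(A)$ be the space of closed $n$-forms, and let $\Omega^n_\re(A)$ be the space of closed $n$-forms that are exact over every residue field of $A$.
The functors $\Omega^n$ and $\Omega^n_\cl$ are admissible by Lemma~\ref{lem:forms}.
So is $\Omega^n_\re$.
Here (1) is Lemma~\ref{lem:spreading}, and (2) holds because each residue field of $C(S\cup S')$ is a residue field of $C(S)$ or of $C(S')$.

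For a contravariant functor $G$ from affine varieties to $k$-vector spaces put
$$P_m(G):=\Bigl(\bigoplus_V G(V)\otimes_\Q\HS_m(V(\F))\Bigr)\Big/\bigl(\varphi^*g\otimes\gamma-g\otimes\varphi_*\gamma\bigr),$$
where $\varphi$ runs over the morphisms of affine varieties.
We write $[V,g,\gamma]$ for the class of $g\otimes\gamma$.
An element $g\in G(V)$ defines the class $\gamma\mapsto[V,g,\gamma]$ in $\HS^m(V(\F),P_m(G))$.

Let $G$ be admissible.
For $a=f^*g\in G(X)$ let $c_m(a)\in\HS^m(X,P_m(G))$ be the pullback of this class by $f$.
By (1), any two presentations of $a$ become equal over some finitely generated subalgebra of $C(X)$.
Hence the relations in $P_m(G)$ show that $c_m(a)$ is well defined.
It is linear in $a$, natural in $X$, and zero for large $m$.
Since cohomology is homotopy invariant, we obtain a map
$$c:G[X]\to\bigoplus_m\HS^m(X,P_m(G)).$$

The spaces $G(\Delta^m)$ form a simplicial vector space $G(\Delta^\bullet)$.
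We regard it also as a chain complex, with differential $\partial$ the alternating sum of the face maps.
For a singular $m$-chain $z=\sum q_i\sigma_i$ put $z^*g:=\sum q_i\sigma_i^*g\in G(\Delta^m)$.
Then $\partial(z^*g)=(\partial z)^*g$, so we have a map
$$\theta:P_m(G)\to\HS_m(G(\Delta^\bullet)),\qquad[V,g,[z]]\mapsto[z^*g].$$

\begin{proposition}\label{prp:concordance}
For an admissible functor $G$ the maps $\theta$ and $c$ are isomorphisms.
\end{proposition}

\begin{proof}
Put $\pi_m=\HS_m(G(\Delta^\bullet))$.
Take a polyhedron $T$ with an ordered triangulation.
By (2), the elements of $G(T)$ are the simplicial maps $T\to G(\Delta^\bullet)$, and the elements of $G(T\times[0,1])$ are the simplicial homotopies.
By the Dold--Kan correspondence,
\begin{equation}\label{eq:doldkan}
G[T]\cong\bigoplus_m\mathrm{Hom}_\Q(\HS_m(T),\pi_m)=\bigoplus_m\HS^m(T,\pi_m),
\end{equation}
where $a$ corresponds to $[z]\mapsto[z^*a]$.
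This isomorphism is $\theta_*\circ c$.
Taking $T=S^m$, we see that $\theta$ is surjective.

The map $c\circ(\theta_*\circ c)^{-1}$ is additive and natural in $T$.
By Lemma~\ref{lem:operations} it is induced by homomorphisms $\iota:\pi_m\to P_m(G)$.
So $c=\iota_*\theta_*c$ on polyhedra.
A generator $[V,g,\gamma]$ is the value of $c_m(g|_T)$ on a cycle representing $\gamma$, where $T\subset V(\F)$ is a polyhedron containing this cycle.
Hence $\iota\circ\theta=\Id$.
Thus $\theta$ is bijective, and $c$ is bijective on polyhedra.

Now let $X$ be arbitrary.
The map $c$ is surjective because cohomology classes are pulled back from polyhedra.
Suppose $c(a)=0$ and write $a=f^*a'$ with $f:X\to T$.
By Subsection~\ref{ssec:cech}, $f$ is homotopic to a composition $X\to T'\xrightarrow{h}T$ with $c(h^*a')=0$.
Then $h^*a'$ is zero in $G[T']$, so $a$ is zero in $G[X]$.
\end{proof}

\subsection{The spaces $P^n_m$}\label{ssec:coefficients}

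We have $P^n_m=P_m(\HS^n_\dR)$ by definition.
An exact form $d\eta$ on $X$ is concordant to zero through the exact form $d(t\eta)$.
Therefore $\Omega^n_\cl[X]=\DR^n[X]$.

\begin{lemma}\label{lem:coefficients}
The map $P_m(\Omega^n_\cl)\to P^n_m$ induced by $\rho$ is an isomorphism.
\end{lemma}

\begin{proof}
The maps $\Omega^n_\cl(V)\to\HS^n_\dR(V)$ are surjective.
So our map is surjective, and its kernel is spanned by the symbols $[V,\omega,\gamma]$ in which $\omega$ has zero class in $\HS^n_\dR(V)$.
By Lemma~\ref{lem:comparison} such a form is exact on every polyhedron $T\subset V(\F)$.
Hence $c(\omega|_T)=0$, and the symbol is zero.
\end{proof}

From now on we identify $P^n_m$ with $\HS_m(\Omega^n_\cl(\Delta^\bullet))$ by means of $\theta$.

Let $k\subset\R$.
Complex-valued functions are obtained from real-valued ones by tensoring with $\Q(i)$ over $\Q$.
This extension is finite \'etale, so
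\begin{equation}\label{eq:real}
G(A\otimes_\Q\Q(i))=G(A)\otimes_\Q\Q(i)\qquad\text{for } G=\Omega^n,\ \Omega^n_\cl,\ \Omega^n_\re.
\end{equation}
Hence the space $P^n_m$ for $\F=\R$ is the subspace of the space $P^n_m$ for $\F=\CC$ fixed by the conjugation $[V,\omega,\gamma]\mapsto[V,\omega,\bar\gamma]$.

\begin{lemma}\label{lem:vanishing}
For $\F=\CC$ the space $P^n_m$ is spanned by symbols with $\dim V\leq m$.
For either $\F$ we have $P^n_m=0$ if $m<n$.
\end{lemma}

\begin{proof}
We may assume $\F=\CC$.
Let $V$ be affine of dimension $e$.
By the basic lemma of Beilinson and Nori \cite[\S2.5]{HM}, there is a closed $k$-subvariety $W\subset V$ with $\dim W<e$ and $\HS_j(V(\CC),W(\CC))=0$ for $j\neq e$.
By induction, every class in $\HS_m(V(\CC))$ comes from a closed subvariety of dimension at most $m$.
The same induction shows that such a subvariety has no cohomology in degrees above $m$.
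\end{proof}

\subsection{Main theorem}

Let $n\geq1$.
By Theorem~\ref{thm:localglobal} we have $\SDR^n(\Delta^m)=\SDR^n(\mathrm{pt})=0$.
So there is an exact sequence of complexes
$$0\to\Omega^{n-1}_\cl(\Delta^\bullet)\to\Omega^{n-1}(\Delta^\bullet)\xrightarrow{d}\Omega^n_\re(\Delta^\bullet)\to0.$$
The concordances $t\eta$ show that $\Omega^{n-1}[X]=0$ for all $X$.
By \eqref{eq:doldkan} the middle complex is acyclic.
Hence the connecting map is an isomorphism
\begin{equation}\label{eq:connecting}
\HS_m(\Omega^n_\re(\Delta^\bullet))\cong P^{n-1}_{m-1},
\end{equation}
where $P^{n-1}_{-1}=0$.
Its inverse, followed by the map induced by $\Omega^n_\re\subset\Omega^n_\cl$, is a map
\begin{equation}\label{eq:s}
s:P^{n-1}_{m-1}\to P^n_m,\qquad s[\partial\eta]=[d\eta].
\end{equation}
Here $\eta\in\Omega^{n-1}(\Delta^m)$ is any form with $d\partial\eta=0$.

\begin{theorem}\label{thm:main}
For a compact Hausdorff space $X$ and $n\geq0$ the map
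$$c:\DR^n[X]\to\bigoplus_{m\geq n}\HS^m(X,P^n_m)$$
is an isomorphism.
For $n\geq1$ there is a natural exact sequence
$$0\to\bigoplus_{m\geq n}\HS^m(X,P^{n-1}_{m-1})\xrightarrow{\ \lambda\ }\DR^n(X)\to\prod_\pp\DR^n(\kappa(\pp)),$$
and $c\circ\lambda$ is induced by the maps $s$.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prp:concordance} for $\Omega^n_\cl$, together with Lemmas~\ref{lem:coefficients} and~\ref{lem:vanishing}.

By Theorem~\ref{thm:localglobal} the kernel in the second claim is $\SDR^n(X)=\Omega^n_\re(X)/d\,\Omega^{n-1}(X)$.
Exact forms are zero in $\Omega^n_\re[X]$.
Conversely, a form that is zero in $\Omega^n_\re[X]$ is exact, since $\SDR^n$ is homotopy invariant.
Thus $\SDR^n(X)=\Omega^n_\re[X]$.
Proposition~\ref{prp:concordance} for $\Omega^n_\re$, the isomorphism \eqref{eq:connecting} and Lemma~\ref{lem:vanishing} give the exact sequence.
The last claim holds because $c$ and $\theta$ are natural in $G$.
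\end{proof}

\begin{remark}
A closed form on $S^m$ extends to a closed form on the ball if and only if it is concordant to a form pulled back from a point.
So $P^n_m$ is the space of closed algebraic $n$-forms on $S^m$ modulo those that extend to closed forms on the ball.
\end{remark}

\section{Identifying the colimit of the spaces $P^n_n$}

In this section $\F=\CC$.

\begin{definition}
The space $\PC$ of \emph{effective formal periods} is the $k$-vector space generated by the symbols $(V,D,\omega,\gamma)$, where $(V,D)$ is an affine pair, $n\geq0$, $\omega\in\HS^n_\dR(V,D)$ and $\gamma\in\HS_n(V(\CC),D(\CC))$.
The relations are:
\begin{enumerate}
\item $k$-linearity in $\omega$ and $\Q$-linearity in $\gamma$;
\item $(V,D,\varphi^*\omega,\gamma)=(V',D',\omega,\varphi_*\gamma)$ for a morphism $\varphi:(V,D)\to(V',D')$;
\item $(D,D',\omega,\partial\gamma)=(V,D,\delta\omega,\gamma)$ for closed subvarieties $D'\subset D\subset V$, where $\partial$ and $\delta$ are the connecting maps.
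\end{enumerate}
The period pairing defines the evaluation map $\ev:\PC\to\CC$.
\end{definition}

This is \cite[Definition~13.1.1]{HM}, where quasi-projective pairs are allowed.
The two versions agree by Jouanolou's trick.
Indeed, every quasi-projective variety is the base of a vector bundle torsor with affine total space, and fiber products of such torsors compare different choices and lift morphisms.

We have the maps $j_n:P^n_n\to\PC$, $[V,\omega,\gamma]\mapsto(V,\emptyset,\omega,\gamma)$.
In the other direction, take a symbol $(V,D,\omega,\gamma)$ of degree $n$.
Represent $\omega$ by a closed form $\tilde\omega$ on $V$ that vanishes in $\Omega^n(D)$, and $\gamma$ by a chain $z$ with boundary in $D(\CC)$.
Then $z^*\tilde\omega$ is a cycle of $\Omega^n_\cl(\Delta^\bullet)$.
Put
$$\{V,D,\omega,\gamma\}:=[z^*\tilde\omega]\in P^n_n.$$
For $D=\emptyset$ this is $[V,\omega,\gamma]$.

\begin{lemma}\label{lem:symbols}
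The elements $\{V,D,\omega,\gamma\}$ are well defined and satisfy relations \textup{(1)} and \textup{(2)}.
Moreover, $s\{D,D',\omega,\partial\gamma\}=\{V,D,\delta\omega,\gamma\}$.
\end{lemma}

\begin{proof}
Adding to $z$ a boundary or a chain in $D(\CC)$ changes $z^*\tilde\omega$ by a boundary.
Suppose that $\tilde\omega$ has zero class in $\HS^n_\dR(V,D)$.
Take a compact set $X\subset V(\CC)$ containing the simplices of $z$.
By Lemma~\ref{lem:comparison} we have $\tilde\omega|_X=d\eta$, where $\eta$ vanishes on $X\cap D(\CC)$.
Then $z^*\eta$ is a cycle of the acyclic complex $\Omega^{n-1}(\Delta^\bullet)$, so $z^*\eta=\partial\xi$.
Hence $z^*\tilde\omega=\partial(d\xi)$ is a boundary in $\Omega^n_\cl(\Delta^\bullet)$.
So the elements are well defined, and (1) and (2) are clear.

For the last formula, extend a form $\tilde\omega$ on $D$ representing $\omega$ to a form $\eta$ on $V$.
Then $d\eta$ represents $\delta\omega$, and $\partial(z^*\eta)=(\partial z)^*\tilde\omega$.
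By \eqref{eq:s} we get $s[(\partial z)^*\tilde\omega]=[z^*d\eta]$.
\end{proof}

\begin{lemma}\label{lem:absolute}
By relations \textup{(2)} alone, every symbol is equal to a symbol $(V',\emptyset,\omega',\gamma')$ of the same degree in which $\gamma'$ is a reduced homology class.
In particular, $j_n\{V,D,\omega,\gamma\}=(V,D,\omega,\gamma)$.
\end{lemma}

\begin{proof}
Let $V\subset\A^N$, and let $D$ be given in $V$ by $g_1=\dots=g_l=0$.
Embed $V$ in $\A^{N+l}$ as the graph of $(g_1,\dots,g_l)$.
Put $L=\A^N\times0$ and $V'=V\cup L$, so that $V\cap L=D$.
Consider the morphisms
$$(V,D)\to(V',L)\leftarrow(V',\emptyset).$$
The first induces an isomorphism on singular cohomology by excision, hence also on $\HS^*_\dR$.
The second identifies the reduced homology of $V'(\CC)$ with $\HS_*(V'(\CC),L(\CC))$, since $L(\CC)$ is contractible.
This proves the first claim.
The second claim holds for $D=\emptyset$, and both of its sides satisfy (2).
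\end{proof}

\begin{theorem}\label{thm:periods}
We have $j_{n+1}\circ s=j_n$, and the maps $j_n$ induce an isomorphism
$$\varinjlim\bigl(P^0_0\xrightarrow{s}P^1_1\xrightarrow{s}P^2_2\xrightarrow{s}\cdots\bigr)\cong\PC.$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:absolute}, $P^n_n$ is spanned by symbols $[V,\omega,\gamma]$ with $\gamma$ reduced.
Embed $V$ in $\A^N$.
Then $\gamma=\partial\Gamma$ for some $\Gamma\in\HS_{n+1}(\CC^N,V(\CC))$.
By Lemmas~\ref{lem:symbols} and~\ref{lem:absolute},
$$j_{n+1}s[V,\omega,\gamma]=j_{n+1}\{\A^N,V,\delta\omega,\Gamma\}=(\A^N,V,\delta\omega,\Gamma)=(V,\emptyset,\omega,\gamma).$$
So the $j_n$ define a map $j$ on the colimit.
By Lemma~\ref{lem:symbols} the rule $(V,D,\omega,\gamma)\mapsto\{V,D,\omega,\gamma\}$ defines a map from $\PC$ to the colimit.
It is left inverse to $j$ by construction, and right inverse to $j$ by Lemma~\ref{lem:absolute}.
\end{proof}

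For $\F=\R$ the colimit is the conjugation invariant part of $\PC$, by Subsection~\ref{ssec:coefficients}.

\section{Soft function algebras}

\subsection{The maps $\per$ and $\Psi$}

For a subalgebra $A\subset C(X)$ we define $\per$ as the composition
$$\DR^n(A)\to\DR^n(X)\xrightarrow{c_n}\HS^n(X,P^n_n)\xrightarrow{j_n}\HS^n(X,\PC).$$
Let $\F=\R$.
We write $\Psi:\DR^n(X)\to\HS^n(X,\R)$ for Baskov's map \cite[\S6]{Bas}, preceded by the projection $\Omega^\bullet_{C(X)|k}\to\Omega^\bullet_{C(X)|\R}$.
It is natural in $X$.
On forms coming from a finitely generated $\R$-subalgebra, it is given by integration over Lipschitz chains in the corresponding real algebraic set.
On smooth chains this is the usual integral \cite[\S7]{Bas}.

\begin{proposition}\label{prp:psi}
We have $\Psi=\ev\circ\per$.
\end{proposition}

\begin{proof}
Extend $\Psi$ to complex-valued functions by \eqref{eq:real}.
By naturality it suffices to compare the two classes obtained from $\omega|_T$, where $\omega\in\Omega^n_\cl(V)$ and $T\subset V(\R)$ is a polyhedron.
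Take $\gamma\in\HS_n(T)$.
Choose a smooth cycle $z$ for its image in $V(\CC)$ as in Lemma~\ref{lem:smoothcycles}.
Choose a polyhedron $T'\subset V(\CC)$ that contains $T$ and in which $z$ represents $\gamma$.
Compute $\Psi(\omega|_{T'})$ using the subalgebra generated by the real and imaginary parts of the coordinates on $T'$.
Its value on $\gamma$ is $\int_z\omega=\langle\rho(\omega),\gamma\rangle=\ev(V,\emptyset,\omega,\gamma)$.
\end{proof}

\subsection{Smooth functional calculus}

Let $\FC$ be a soft subsheaf of algebras of the sheaf of continuous functions on $X$.
We say that $\FC$ is \emph{closed under smooth functional calculus} if $g(f_1,\dots,f_l)\in\FC(U)$ for all $f_i\in\FC(U)$ and all $C^\infty$ maps $g:\F^l\to\F$.
Examples are the sheaves of $C^r$ functions on a compact manifold, $0\leq r\leq\infty$, and of locally Lipschitz functions on a compact metric space.

\begin{theorem}\label{thm:soft}
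Let $\FC$ be such a sheaf and let $A=\FC(X)$.
Then the map
$$\DR^n(A)\to\bigoplus_{m\geq n}\HS^m(X,P^n_m)$$
is surjective, and the image of $\DR^n(A)\to\DR^n(X)$ contains $\SDR^n(X)$.
\end{theorem}

\begin{proof}
Let $G$ be $\Omega^n_\cl$ or $\Omega^n_\re$.
Since $\Omega^n_\cl[X]=\DR^n[X]$ and $\Omega^n_\re[X]=\SDR^n(X)$, it is enough to represent every class in $G[X]$ by an element of $G(X)$ that comes from a closed form over $A$.

The map $G(C^\infty(\Delta^\bullet))\to G(\Delta^\bullet)$ is surjective on homology.
For $\F=\CC$ this follows from the surjectivity of $\theta$ and Lemma~\ref{lem:smoothcycles}.
For $\F=\R$ it then follows from \eqref{eq:real}.
Write the given class as $f^*a$, where $f:X\to T$, $T$ is a triangulated polyhedron and $a\in G(T)$.
By \eqref{eq:doldkan} and the Dold--Kan correspondence, after a concordance we may assume that the simplicial map $a:T\to G(\Delta^\bullet)$ lifts to $G(C^\infty(\Delta^\bullet))$.
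So $a$ comes from forms $a_\sigma\in G(C^\infty(\sigma))$, one for each simplex $\sigma$ of $T$, compatible with restriction to faces.

For each vertex $v$ let $U_v$ be the preimage of its open star under $f$.
By softness there are $\psi_v\in A$ supported in $U_v$ and having no common zero.
The functions $\varphi_v=|\psi_v|^2/\sum_w|\psi_w|^2$ lie in $A$.
They are the barycentric coordinates of a map $\varphi:X\to T$.
Each $x\in X$ has an open neighborhood $U$ that $\varphi$ maps into the smallest simplex $\sigma$ containing $f(x)$.
In particular, $\varphi$ is homotopic to $f$.

Composition with $\varphi$ is a homomorphism $C^\infty(\sigma)\to\FC(U)$.
The closed forms $\varphi^*a_\sigma\in\Omega^n(\FC(U))$ agree on overlaps, since an overlap is mapped into a common face.
For a soft sheaf $\FC$, the global sections of the sheaf associated with $U\mapsto\Omega^p(\FC(U))$ are exactly $\Omega^p(A)$ \cite[\S3.1]{Bas}.
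So we obtain a closed form over $A$.
Its image in $\Omega^n(X)$ agrees with $\varphi^*a$ locally, and hence globally by Lemma~\ref{lem:forms}.
Finally, $\varphi^*a$ and $f^*a$ have the same class in $G[X]$.
\end{proof}

\begin{corollary}\label{cor:image}
Let $M$ be a compact smooth manifold and $k\subset\R$.
A class in $\HS^n(M,\R)$ is represented by the smooth form underlying a closed element of $\Omega^n_{C^\infty(M)|k}$ if and only if each of its values on $\HS_n(M,\Q)$ is a period $\langle\omega,\gamma\rangle$ of degree $n$ of an affine pair over $k$.
\end{corollary}

\begin{proof}
On $C^\infty(M)$ the map $\Psi$ takes a form to the class of the underlying smooth form \cite[\S7]{Bas}.
By Proposition~\ref{prp:psi} and Theorem~\ref{thm:soft} its image is $\HS^n(M,\ev(j_nP^n_n))$, with $P^n_n$ taken for $\F=\R$.
For $\F=\CC$ the space $\ev(j_nP^n_n)$ consists of all periods of degree $n$, by Lemma~\ref{lem:absolute}; sums of periods are obtained from disjoint unions.
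Since $\ev\circ j_n$ commutes with conjugation, for $\F=\R$ we get exactly the real ones.
\end{proof}

\section{When do periods detect a class?}\label{sec:detect}

\subsection{Natural maps to cohomology}

\begin{corollary}\label{cor:natural}
Let $R$ be a $k$-vector space.
The $k$-linear maps $\DR^n(X)\to\HS^m(X,R)$ that are natural in $X$ correspond bijectively, by composition with $c_m$, to the $k$-linear maps $P^n_m\to R$.
\end{corollary}

\begin{proof}
A natural map factors through $\DR^n[X]$ and is determined by its values on polyhedra.
Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:operations}.
\end{proof}

In the setting of \cite{Bas} there are many such maps besides $\Psi$.

\begin{proposition}\label{prp:large}
Let $k=\F=\R$ and $n\geq1$.
Then $j_nP^n_n$ has uncountable dimension.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:periods} it is enough to take $n=1$.
For real $a>1$ let $C_a$ be the affine curve $y^2=x(x-1)(x-a)$, and let $\gamma_a$ be its compact real oval.
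Put $p_a=j_1[C_a,dx/y,\gamma_a]$.
Then $\ev(p_a)\neq0$, and $\HS^1(C_a(\CC),\Q)$ is the Hodge structure of an elliptic curve.

Deligne's splitting identifies $\HS^*(V(\CC),D(\CC);\CC)$ with its associated graded for the weight filtration, compatibly with all morphisms of mixed Hodge structures \cite[\S3.1]{PS}.
The graded pieces are polarizable, hence semisimple.
Let $e_a$ be the projector onto the part of weight one that is isotypic of type $\HS^1(C_a(\CC),\Q)$.
It commutes with pullbacks and connecting maps.
So $(V,D,\omega,\gamma)\mapsto\langle e_a\omega,\gamma\rangle$ is an $\R$-linear map $\PC\to\CC$.
It is nonzero on $p_a$, and it vanishes on $p_b$ if the two elliptic curves are not isogenous over $\CC$.
The family contains uncountably many isogeny classes.
\end{proof}

Thus for $k=\R$ the space $\DR^n[S^n]$ has uncountable dimension for $n\geq1$, and so does $\SDR^n(S^n)$ for $n\geq2$.
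By Theorem~\ref{thm:soft} all these classes come from $C^\infty(S^n)$.
The image of $\Lambda$ is one-dimensional.

\subsection{Algebraic ground fields}

In this subsection $\F=\CC$.
For $k=\Q$ the effective form of the period conjecture \cite{Kon,KZ} says that $\ev:\PC\to\CC$ is injective.
By Theorems~\ref{thm:main} and~\ref{thm:periods} it is equivalent to the following statement for all $n\geq1$: if a closed algebraic $n$-form $\omega$ on $S^n$ has $\ev(\per\,\omega)=0$, then its class in $\DR^n[S^n]=P^n_n$ is killed by a power of $s$.
The known case of the conjecture gives a complete criterion for exactness of $2$-forms.

\begin{theorem}\label{thm:surface}
Let $k=\overline\Q$, and suppose that $\HS^m(X,\Q)=0$ for $m>2$.
A closed form $\omega\in\Omega^2_{C(X)|k}$ is exact if and only if it is exact over every residue field of $C(X)$ and $\ev(\per\,\omega)=0$ in $\HS^2(X,\CC)$.
\end{theorem}

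\begin{proof}
The conditions are clearly necessary.
By Theorem~\ref{thm:main} the classes that vanish over all residue fields form the group $\HS^2(X,\Q)\otimes_\Q P^1_1$.
On this group $\ev\circ\per$ is induced by $\ev\circ j_2\circ s=\ev\circ j_1$.
So it remains to prove that $\ev\circ j_1:P^1_1\to\CC$ is injective.

By Lemma~\ref{lem:vanishing}, $P^1_1$ is spanned by symbols $[W,\omega',\gamma]$ with $\dim W\leq1$.
Let $\Sigma\subset W$ be the finite set of singular and isolated points.
Let $C$ be the normalization of the one-dimensional part of $W$, and let $D\subset C$ be the preimage of $\Sigma$.
The class $\omega'$ lifts to $\HS^1_\dR(W,\Sigma)$, and $\HS_1(C(\CC),D(\CC))\cong\HS_1(W(\CC),\Sigma(\CC))$.
Hence $P^1_1$ is spanned by elements $\{C,D,\omega'',\gamma'\}$ with $C$ a smooth affine curve and $D$ finite.

Huber and W\"ustholz \cite[Theorem~1.2]{HW} proved that all $\overline\Q$-linear relations between the periods of such pairs are induced by bilinearity and functoriality.
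By Lemma~\ref{lem:symbols} these relations hold in $P^1_1$.
So an element of $P^1_1$ with zero evaluation is zero.
\end{proof}

\end{document}
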